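\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newcommand{\df}{\stackrel{\rm def}{=}}
\newcommand{\rn}{\bm}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\pat}{pat}

\title{On the Existence of Strong Borel Theons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Induced Euclidean Removal Lemma of Coregliano and Razborov corrects, on a null set, a limit object that satisfies a universal theory almost everywhere, so that it satisfies the theory everywhere off the diagonal. They asked whether the corrected object can be made Borel, and whether the axiom of choice is needed.

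We show that it cannot be made Borel, already for simple graphs with a single forbidden induced subgraph. For almost every graph $H$, some limit of graphs with no induced $H$ has no Borel representation that avoids $H$ everywhere. Over $\mathsf{ZF}+\mathsf{DC}$, the removal lemma implies the existence of a non-measurable set, and it follows from the existence of a non-principal ultrafilter on $\N$.

In the positive direction, we prove the Borel version for all theories that are Horn modulo predicates of bounded VC dimension. We also prove it for graphs with no induced $C_4$, the first case left open by Coregliano and Razborov.
\end{abstract}

\section{Introduction}

A limit of dense combinatorial structures is defined only up to sets of measure zero, so it obeys the laws of those structures only almost everywhere. A limit of triangle-free graphs, for instance, may contain a null set of triangles. One would like to remove such defects, since the limit can then be handled point by point, as an infinite member of the class under study. Statements that allow this are the continuous counterparts of the removal lemmas of extremal combinatorics~\cite{AlSh,AuT,ElS}.

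In the general theory of Coregliano and Razborov~\cite{CR}, the limit objects of a universal theory $T$ are called \emph{$T$-ons}, or \emph{theons}. A theon is \emph{weak} if it obeys $T$ almost everywhere and \emph{strong} if it does so everywhere off the diagonal. One of their central results, the Induced Euclidean Removal Lemma, says that every weak theon can be made strong by a change on a null set. Petrov~\cite{Pet} had earlier proved a closely related statement for measurable functions of several variables. Both proofs use compactness of an uncountable product, and they give no control over the corrected object on the null set.

This matters as soon as one wants to restrict a theon to a null set or to integrate it against another measure. Coregliano and Razborov obtained Borel corrections for almost Horn theories and, by a separate argument, for linear orders and permutations. They asked whether strong Borel theons always exist and whether the axiom of choice can be avoided, and they singled out graphs with no induced $C_4$ as the simplest open case~\cite[\S 3, \S 8]{CR}. We know of no later progress on these questions.

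\medskip\noindent
{\bf Our contributions.}
We answer both general questions in the negative, and the question about $C_4$ in the affirmative.

After the preliminaries of Section~\ref{sec:prel}, we state the results in Section~\ref{sec:results}. The main one is Theorem~\ref{thm:main}: for almost every graph $H$, the theory of graphs with no induced $H$ has a limit that is not represented by any strong Borel theon. This holds even if we may replace the theon by any other one with the same densities. Theorem~\ref{thm:choice} places the removal lemma between two familiar consequences of the axiom of choice.

Section~\ref{sec:positive} contains the positive results. One construction extends the Borel removal lemmas of~\cite{CR} to all theories that are Horn modulo predicates of bounded VC dimension (Theorem~\ref{thm:vc}), and it also settles the case of $C_4$ (Theorem~\ref{thm:c4}). The counterexample is built in Section~\ref{sec:negative}, which can be read independently. Open problems are collected in Section~\ref{sec:conclusion}.

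\medskip
Let us compare Theorem~\ref{thm:main} with two earlier negative results. Austin and Tao~\cite{AuT} showed that \emph{local} repair, at the price of a small positive error, can fail for directed graphs and for $3$-uniform hypergraphs. They also showed that it never fails for undirected graphs, so the obstruction found here is of a different kind. Shelah~\cite{She} showed that, consistently, Lebesgue measure has no Borel lifting. That statement concerns all measurable sets at once and is independent of $\mathsf{ZFC}$, whereas ours concerns one set and is a theorem of $\mathsf{ZFC}$.

We also use several existing ideas.
\begin{itemize}
\item The random perturbations in Section~\ref{sec:positive} are a variant of those in~\cite{Pet,CR}. We combine them with two classical facts from model theory: Horn formulas survive reduced products~\cite{ChKr}, and formulas of bounded VC dimension converge along indiscernible sequences (see Simon~\cite{Sim} for the connection with Borel definability).
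\item The decomposition of a graphon with no induced $C_4$ is the limit form of the structure found by Gishboliner and Shapira~\cite{GiSh}.
\item The use of measurability in Section~\ref{sec:negative} goes back to Sierpi\'nski's proof that non-principal ultrafilters are not measurable~\cite{Sie}. The gates in that section are a private simultaneous messages protocol in the sense of Feige, Kilian and Naor~\cite{FKN}.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

We follow the notation of~\cite{CR}. In particular, $[n]\df\{1,\ldots,n\}$, $\N\df\{0,1,\ldots\}$, $\N_+\df\N\setminus\{0\}$, the arrow $\rightarrowtail$ denotes an injection, $\lambda$ is the Lebesgue measure, and random variables are set in bold face.

\subsection{Theons}

A language $\cL$ is a finite set of predicate symbols $P$, of arities $k(P)\geq1$. All theories are universal and \emph{canonical}: they assert that predicates are false on tuples with a repeated entry. For a graph $H$, we write $T_H$ for the theory of simple graphs with no induced copy of $H$.

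Let $r(V)$ be the family of non-empty finite subsets of a set $V$, and let $\cE_V\df[0,1]^{r(V)}$. The \emph{diagonal} $\cD_V$ consists of the points $x\in\cE_V$ with $x_{\{u\}}=x_{\{v\}}$ for some $u\neq v$. We abbreviate $\cE_{[n]}$, $\cD_{[n]}$ and $x_{\{v\}}$ to $\cE_n$, $\cD_n$ and $x_v$. An injection $\alpha\colon U\rightarrowtail V$ induces the projection $\alpha^*\colon\cE_V\to\cE_U$ given by $\alpha^*(x)_A\df x_{\alpha(A)}$.

A \emph{Euclidean structure} $\cN$ assigns a Lebesgue measurable set $\cN_P\subseteq\cE_{k(P)}$ to each $P\in\cL$. Every point $x\in\cE_V$ then determines a canonical structure $\cN[x]$ on $V$, in which $P$ holds on $\alpha\colon[k(P)]\rightarrowtail V$ if and only if $\alpha^*(x)\in\cN_P$. In these terms, \cite[Definition~3.2]{CR} reads as follows.

\begin{definition}
A Euclidean structure $\cN$ is a \emph{weak $T$-on} if, for every $n$, the structure $\cN[x]$ is a model of $T$ for almost every $x\in\cE_n$. It is a \emph{strong $T$-on} if this holds for every $n$ and every $x\in\cE_n\setminus\cD_n$. It is \emph{Borel} if all the sets $\cN_P$ are Borel.
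\end{definition}

The density of a finite structure $M$ in $\cN$ is $t_{\rm ind}(M,\cN)\df\lambda\{x\in\cE_{V(M)}\mid\cN[x]=M\}$. Two theons are \emph{equivalent} if all their densities agree, that is, if they represent the same limit.

\begin{theorem}[Induced Euclidean Removal Lemma {\cite[Theorem~3.3]{CR}}]\label{thm:ierl}
Every weak $T$-on agrees almost everywhere with a strong $T$-on.
\end{theorem}

For theories of graphs we identify $\cN$ with a subset of $\cE_2$, whose points we write as $(x_1,x_2,x_{\{1,2\}})$. The graphon $W_{\cN}(x,y)\df\lambda\{z\mid(x,y,z)\in\cN\}$ has the same densities as $\cN$.

\subsection{Measure-theoretic background}

A subset of a standard Borel space is \emph{universally measurable} if it is measurable for the completion of every Borel probability measure. Borel sets have this property, and it is preserved by preimages under Borel maps. Besides the isomorphism theorems for standard Borel spaces and for atomless measures on them~\cite[15.6, 17.41]{Kec}, we need two results.

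\begin{theorem}[{\cite[Corollary~10.35]{Lov}}]\label{thm:unique}
If graphons $W,W'$ have the same densities, then there are measure preserving maps $f,f'\colon[0,1]\to[0,1]$ with $W(f(x),f(y))=W'(f'(x),f'(y))$ almost everywhere.
\end{theorem}

\begin{lemma}[{\cite[Theorem~6.10]{Kal}}]\label{lem:transfer}
Let $X$ be a standard Borel space, and let $\kappa$ be a probability measure on $X\times[0,1]$ with first marginal $\mu$. Then there is a Borel map $g\colon X\times[0,1]\to[0,1]$ such that $(\omega,\theta)\mapsto(\omega,g(\omega,\theta))$ takes $\mu\times\lambda$ to $\kappa$.
\end{lemma}

\section{Borel removal}\label{sec:results}

\begin{definition}
A theory $T$ \emph{has Borel removal} if every weak $T$-on agrees almost everywhere with a strong Borel $T$-on.
\end{definition}

We say that a property holds for \emph{almost every graph} if the proportion of graphs on $[n]$ that have it tends to $1$.

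\begin{theorem}\label{thm:main}
For almost every graph $H$ there is a weak $T_H$-on $\cN$ such that no strong $T_H$-on equivalent to $\cN$ is Borel, or even universally measurable. In particular, $T_H$ does not have Borel removal.
\end{theorem}

The next definition leads to a sufficient condition for Borel removal.

\begin{definition}\label{def:vc}
A predicate $P$ of arity $k$ has \emph{bounded VC dimension in $T$} if for every $i\in[k]$ there is a $d$ with the following property. No model of $T$ contains vertices $a_1,\ldots,a_d$ and $(k-1)$-tuples $b_\sigma$, $\sigma\in\{0,1\}^d$, such that $P$ holds on $b_\sigma$ with $a_j$ inserted in position $i$ exactly when $\sigma_j=1$.
\end{definition}

\begin{theorem}\label{thm:vc}
Let $T$ be a theory in a language $\cL_0\cup\cL_1$, where every predicate of $\cL_0$ has bounded VC dimension in $T$. Suppose that every axiom of $T$ is a disjunction of literals, at most one of which is a positive occurrence of a predicate from $\cL_1$. Then $T$ has Borel removal.
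\end{theorem}

\begin{example}
The case $\cL_0=\emptyset$ is that of almost Horn theories~\cite[Theorem~4.4]{CR}. If $\cL_1=\emptyset$, the condition on the axioms is met by passing to conjunctive normal form. Thus every theory of bounded VC dimension has Borel removal. This covers linear orders and permutations~\cite[\S 4.1]{CR}, as well as cyclic orders, threshold graphs, interval graphs and cographs. It also covers all unary languages, so the arity in Theorem~\ref{thm:main} is the least possible. A mixed example is the theory of a partial order together with a linear extension, with the linear order placed in $\cL_0$.
\end{example}

The theory $T_{C_4}$ is not covered by Theorem~\ref{thm:vc}. Its axiom has two positive literals, and its models include all split graphs, so its VC dimension is unbounded.

\begin{theorem}\label{thm:c4}
The theory $T_{C_4}$ has Borel removal.
\end{theorem}

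Finally, we turn to the axiom of choice. As usual, $\mathsf{DC}$ is the principle of dependent choice, which suffices for the basic theory of Lebesgue measure.

\begin{theorem}\label{thm:choice}
In $\mathsf{ZF}+\mathsf{DC}$, each of the following statements implies the next.
\begin{enumerate}[label=\arabic*.]
\item There is a non-principal ultrafilter on $\N$.
\item Theorem~\ref{thm:ierl} holds for all theories.
\item Theorem~\ref{thm:ierl} holds for all theories $T_H$.
\item There is a set of reals that is not Lebesgue measurable.
\end{enumerate}
\end{theorem}

By Solovay's theorem~\cite{Sol}, it follows that Theorem~\ref{thm:ierl} is not provable in $\mathsf{ZF}+\mathsf{DC}$, provided that an inaccessible cardinal is consistent with $\mathsf{ZFC}$.

\section{Borel removal lemmas}\label{sec:positive}

We will choose Borel representatives for countably many sets at once, in a way that respects intersections and projections. Complements will be respected only for the following sets.

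\begin{definition}\label{def:tame}
Let $S\subseteq\cE_k$ be Borel, let $i\in[k]$ and let $d\geq1$. Put $U\df([k]\setminus\{i\})\cup\{a_1,\ldots,a_d\}$, where the $a_j$ are new elements. Let $\alpha_j\colon[k]\rightarrowtail U$ send $i$ to $a_j$ and fix the other elements. The \emph{pattern} of $x\in\cE_U$ is
\[
\pat(x)\df\bigl(\one_S(\alpha_j^*(x))\bigr)_{j\in[d]}\in\{0,1\}^d.
\]
For $y\in[0,1]^d$, let $\Pi(y)$ be the set of patterns that have positive probability when $x_{a_j}=y_j$ for all $j$ and the other coordinates of $x$ are independent and uniform. We call $S$ \emph{tame} if for every $i$ there is a $d$ such that $\Pi(y)\neq\{0,1\}^d$ for almost every $y$.
\end{definition}

\begin{lemma}\label{lem:tame}
If $P$ has bounded VC dimension in $T$ and $\cN$ is a weak Borel $T$-on, then $\cN_P$ is tame.
\end{lemma}

\begin{proof}
Fix $i$, take $d$ from Definition~\ref{def:vc}, and suppose that $\Pi(y)=\{0,1\}^d$ on a set of positive measure. Let $V$ consist of $a_1,\ldots,a_d$ and of disjoint $(k-1)$-tuples $b_\sigma$, $\sigma\in\{0,1\}^d$, and let $\rn x\in\cE_V$ be uniform. Given $\rn x_{a_1},\ldots,\rn x_{a_d}$, the patterns defined by the different tuples are independent. So, with positive probability, each $b_\sigma$ has pattern $\sigma$, and then $\cN[\rn x]$ is not a model of $T$. This is a contradiction.
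\end{proof}

\subsection{A partial lifting}

\begin{proposition}\label{prop:lift}
For $n\geq1$, let $\cA_n$ be a countable algebra of Borel subsets of $\cE_n$. Assume that $(\alpha^*)^{-1}(S)\in\cA_n$ whenever $S\in\cA_k$ and $\alpha\colon[k]\rightarrowtail[n]$. Then we can assign to every $S\in\cA_n$ a Borel set $S^\sharp\subseteq\cE_n\setminus\cD_n$ so that $\emptyset^\sharp=\emptyset$ and the following hold for all $x\in\cE_n\setminus\cD_n$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $S^\sharp$ and $S$ agree almost everywhere.
\item If $(S_1\cap\cdots\cap S_r)\setminus S$ is null, where $r\geq0$, and $x\in S_j^\sharp$ for all $j$, then $x\in S^\sharp$.
\item For $S\in\cA_k$ and $\alpha\colon[k]\rightarrowtail[n]$, we have $x\in((\alpha^*)^{-1}(S))^\sharp$ if and only if $\alpha^*(x)\in S^\sharp$.
\item If $S\in\cA_n$ is tame, then $x\in S^\sharp$ or $x\in(\cE_n\setminus S)^\sharp$.
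\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: perturbations.}
Enumerate $\cA\df\bigcup_n\cA_n$. For $m\geq1$, choose $\ell_m$ so large that each of the first $m$ sets differs from a union of dyadic cubes of side $2^{-\ell_m}$ by a set of measure at most $2^{-m}$. Dyadic intervals are taken half-open, except for the last one.

Let $\eta\in\cE_{\N_+}$. For a finite set $V$, a point $x\in\cE_V$ and an injection $\nu\colon V\rightarrowtail\N_+$, define $x^\nu\in\cE_V$ by
\[
x^\nu_A\df c+2^{-\ell}\eta_{\nu(A)},
\]
where $\ell=\ell_{\max\nu(A)}$ and $c$ is the left endpoint of the dyadic interval of length $2^{-\ell}$ containing $x_A$. Clearly
\begin{equation}\label{eq:commute}
\alpha^*(x^\nu)=(\alpha^*(x))^{\nu\circ\alpha}.
\end{equation}
For $t\in[0,1]=\cE_1$, we write $t^{(m)}$ for $t^\nu$ with $\nu(1)=m$.

For each tame $S\in\cA$ and each $i$, fix $d$ as in Definition~\ref{def:tame}. Let $Z(S,i)$ be the set of $x\in\cE_U$ such that $y=(x_{a_1},\ldots,x_{a_d})$ satisfies $\Pi(y)=\{0,1\}^d$ or $\pat(x)\notin\Pi(y)$. This set is null by tameness and Fubini's Theorem. We claim that almost every $\eta$ has the following two properties.
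\begin{enumerate}[label=(\roman*)]
\item No point $x^\nu$ lies in a null member of $\cA$ or in one of the sets $Z(S,i)$.
\item For every $S\in\cA_n$, every ordering $i_1,\ldots,i_n$ of $[n]$ and almost every $x\in\cE_n$,
\[
\lim_{\nu(i_1)\to\infty}\cdots\lim_{\nu(i_n)\to\infty}\one_S(x^\nu)=\one_S(x).
\]
\end{enumerate}
For a fixed $\nu$, the point $x^\nu$ takes finitely many values as $x$ varies, and for a uniform $\rn\eta$ each of these values is uniform in a box. This gives~(i).

For~(ii), assume that $i_j=j$ to simplify the notation, and let $\rn x,\rn\eta$ be independent and uniform. Given $\nu(1)<\cdots<\nu(j)$, let $\rn x^{[j]}$ be obtained from $\rn x$ by perturbing only the coordinates $A\subseteq[j]$. Thus $\rn x^{[0]}=\rn x$ and $\rn x^{[n]}=\rn x^\nu$. The points $\rn x^{[j-1]}$ and $\rn x^{[j]}$ are both uniform, and almost surely they lie in the same dyadic cube of side $2^{-\ell_{\nu(j)}}$. Hence, for large $\nu(j)$, the values of $\one_S$ on them differ with probability at most $2\cdot2^{-\nu(j)}$. By the Borel--Cantelli Lemma, almost surely $\one_S(\rn x^{[j]})\to\one_S(\rn x^{[j-1]})$ as $\nu(j)\to\infty$, for all $j$ and all $\nu(1)<\cdots<\nu(j-1)$. Now~(ii) follows from Fubini's Theorem.

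Fix $\eta$ satisfying (i) and (ii).

\smallskip
\emph{Step 2: subsequences.}
Let $t\in[0,1]$. Each pair $(S,i)$ with $S$ tame gives a finite coloring of the $d$-element subsets of $\N_+$, namely
\[
\{m_1<\cdots<m_d\}\longmapsto\Pi(t^{(m_1)},\ldots,t^{(m_d)}).
\]
Apply Ramsey's Theorem to these countably many colorings in turn, and diagonalize. We get an infinite set $R(t)\subseteq\N_+$ such that each coloring is constant on the $d$-element subsets of some tail of $R(t)$. The colorings are Borel in $t$. The usual proof of Ramsey's Theorem only needs to take the least element of a set and to pass to the first infinite class of a finite partition. Both operations are Borel, so we may assume that $\{t\mid m\in R(t)\}$ is Borel for every $m$.

\smallskip
\emph{Step 3: the lifting.}
Let $x\in\cE_n\setminus\cD_n$, and order $[n]$ so that $x_{i_1}<\cdots<x_{i_n}$. Say that a property of $\nu$ holds \emph{eventually at $x$} if it holds under the quantifiers
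\begin{equation}\label{eq:quant}
\forall^\infty\nu(i_1)\in R(x_{i_1})\quad\cdots\quad\forall^\infty\nu(i_n)\in R(x_{i_n}),
\end{equation}
where $\forall^\infty$ means ``for all but finitely many''. These properties form a proper filter, and $\nu(i_1)<\cdots<\nu(i_n)$ is one of them. Let
\[
S^\sharp\df\{x\in\cE_n\setminus\cD_n\mid x^\nu\in S\text{ eventually at }x\}.
\]
This set is Borel, since all quantifiers range over integers. Item~(a) follows from~(ii), and item~(b) follows from~(i). Item~(c) follows from~\eqref{eq:commute}, because deleting the vacuous quantifiers from~\eqref{eq:quant} leaves the quantifiers associated with $\alpha^*(x)$.

It remains to prove~(d). Again assume that $i_j=j$. We show by downward induction on $i$ that, for all $\nu(1)<\cdots<\nu(i-1)$, the iterated limit of $\one_S(x^\nu)$ over $\nu(i)\in R(x_i),\ldots,\nu(n)\in R(x_n)$ exists. Let $f(m)$ be the value of the inner limits when $\nu(i)=m$, and suppose that $f$ takes both values infinitely often on $R(x_i)$.

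Let $\Pi_0$ be the constant color of the coloring $(S,i)$ on a tail of $R(x_i)$. By~(i), there is a pattern $\sigma\in\{0,1\}^d\setminus\Pi_0$. Choose $m_1<\cdots<m_d$ in this tail, larger than $\nu(1),\ldots,\nu(i-1)$, with $f(m_j)=\sigma_j$ for all $j$. A filter is closed under finite intersections, so we can choose $\nu(i+1)<\cdots<\nu(n)$, larger than $m_d$, at which all $d$ inner limits are attained. Setting $\nu(a_j)\df m_j$, we obtain an injection $\nu\colon U\rightarrowtail\N_+$.

Take $\tilde x\in\cE_U$ with $\alpha_j^*(\tilde x)=x$ for all $j$. By~\eqref{eq:commute},
\[
\pat(\tilde x^\nu)=\sigma\notin\Pi_0=\Pi(\tilde x^\nu_{a_1},\ldots,\tilde x^\nu_{a_d}).
\]
So $\tilde x^\nu\in Z(S,i)$, contradicting~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
Let $\cN$ be a weak $T$-on. After a change on a null set, it is Borel. Apply Proposition~\ref{prop:lift} to the algebras generated by the sets $(\alpha^*)^{-1}(\cN_P)$, and let $\cN'_P\df\cN_P^\sharp$. By~(a), we only have to show that $\cN'$ is strong.

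Suppose that $x\notin\cD_n$ and that $\cN'[x]$ falsifies an axiom under some assignment of its variables to $[n]$. Literals that involve equality or a repeated vertex have the same value in all canonical structures on $[n]$, so they are false in all of them and can be discarded. Let $S$ be the set of $y\in\cE_n$ such that the positive $\cL_1$-literal holds in $\cN[y]$, with $S=\emptyset$ if no such literal is left. Let $S_1,\ldots,S_r$ be the sets on which the other literals fail. As $\cN$ is a weak $T$-on, $(S_1\cap\cdots\cap S_r)\setminus S$ is null.

We have $x\in S_j^\sharp$ for every $j$. For a negative literal this follows from~(c), and for a positive $\cL_0$-literal it follows from Lemma~\ref{lem:tame}, (d) and~(c). Hence $x\in S^\sharp$ by~(b). So $S\neq\emptyset$, and by~(c) the positive $\cL_1$-literal holds in $\cN'[x]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:choice}, $1\Rightarrow2$]
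Step~1 above is valid in $\mathsf{ZF}+\mathsf{DC}$. Skip Step~2, and replace every quantifier in~\eqref{eq:quant} by ``for a set of values belonging to $\mathcal U$'', where $\mathcal U$ is a non-principal ultrafilter on $\N_+$. Items (a)--(c) hold as before, and (a) shows that $S^\sharp$ is Lebesgue measurable. Item~(d) now holds for every $S$. The preceding proof therefore applies to any theory, with $\cL_0=\cL$.
\end{proof}

\subsection{Graphs with no induced $C_4$}

\begin{proof}[Proof of Theorem~\ref{thm:c4}]
Let $\cN\subseteq\cE_2$ be a weak Borel $T_{C_4}$-on, and let $W\df W_{\cN}$. Call a Borel set $K\subseteq[0,1]$ a \emph{clique} if $\lambda(K)>0$ and $W=1$ almost everywhere on $K^2$. By exhaustion, we can partition $[0,1]$ into countably many cliques $K_i$ and a Borel set $I$ that contains no clique.

We first show that $W=0$ almost everywhere on $I^2$. Since $C_4$ has density zero, for almost every pair $(a,c)$ with $W(a,c)<1$ we have $W=1$ almost everywhere on the square of the set $\{b\in I\mid W(a,b)W(b,c)>0\}$. This set is not a clique, so it is null. In other words, $W(a,c)=1$ for almost every triple $(a,b,c)$ with $b\in I$ and $W(a,b)W(b,c)>0$. Hence, for almost every $b\in I$, we have $W=1$ almost everywhere on the square of $\{a\in I\mid W(a,b)>0\}$, and this set is null as well.

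Next, the sets $S_{ij}\df\cN\cap(K_i\times K_j\times[0,1])$ are tame, with $d=2$. Indeed, suppose that in the first position both $(1,0)$ and $(0,1)$ belong to $\Pi(y_1,y_2)$ for a set of pairs of positive measure. Then with positive probability we sample $y_1,y_2\in K_i$ and $b_1,b_2\in K_j$ such that $y_1b_1,y_2b_2$ are edges and $y_1b_2,y_2b_1$ are not. Almost surely these four vertices induce $C_4$, which is impossible. The second position is symmetric.

Apply Proposition~\ref{prop:lift} to the algebras generated by $\cN$, $I$, the $K_i$ and their preimages under projections. The set $Y\df I^\sharp\cup\bigcup_iK_i^\sharp$ is Borel and has full measure. Let $x\in\cE_n\setminus\cD_n$ satisfy $x_v\in Y$ for all $v$. By (b) and~(c), $\cN^\sharp[x]$ is a graph in which $J\df\{v\mid x_v\in I^\sharp\}$ is an independent set.

Suppose that this graph has an induced cycle $abcd$. As $J$ is independent, one of the diagonals, say $bd$, has no endpoint in $J$. Then $x_b\in K_i^\sharp$ and $x_d\in K_j^\sharp$ for some $i,j$. The point $p\df(x_b,x_d,x_{\{b,d\}})$ is not in $\cN^\sharp$, so by~(b) it is not in $S_{ij}^\sharp$. By~(d) it lies in $(\cE_2\setminus S_{ij})^\sharp$, and then (b) and~(c) give $p\in(\cE_2\setminus\cN)^\sharp$. Almost everywhere, the four edges of the cycle and the non-edge $bd$ force the edge $ac$. By (b) and~(c), $ac$ is an edge of $\cN^\sharp[x]$, a contradiction.

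It remains to deal with the points outside $Y$. Choose an uncountable null Borel set $C\subseteq Y$ and a Borel bijection from $C\cup([0,1]\setminus Y)$ onto $C$. Extend it by the identity to a Borel bijection $\rho\colon[0,1]\to Y$. Then $\{(x,y,z)\mid(\rho(x),\rho(y),z)\in\cN^\sharp\}$ is a strong Borel $T_{C_4}$-on that agrees with $\cN$ almost everywhere.
\end{proof}

\section{Limits with no strong Borel theon}\label{sec:negative}

Let us first explain the idea. We build a graph whose vertices are tuples of infinite sequences. To decide adjacency, it finds the first position at which two sequences differ and reads a letter of a third sequence just before that position. We then consider a finite configuration in which the compared sequences coincide, so that a strong theon has to decide adjacency by itself. If the theon is Borel, its decisions hardly depend on distant letters. In a generic copy of the configuration, however, the coincidences break down at some first position, and the letters read there do affect adjacency. So the theon contains a pattern that has density zero in the original graph. In the last subsection we turn this pattern into a copy of $H$.

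\subsection{Wires, gates and probes}

Let $\Sigma\df\Z_4$. For $p\in\Sigma^{\N}$, let $p[i]\df(p(i-1),p(i))$, with the convention $p(-1)=0$. For $(a,b)\in\Sigma^2$, let $\Phi(a,b)\df\{(a',b)\mid a'\neq a\}$, a set of size three. Thus $p'[i]\in\Phi(p[i])$ says that $p$ and $p'$ differ at position $i-1$ and agree at position $i$.

We introduce a finite set of \emph{wires}, each with a finite alphabet. They are divided into five \emph{families}, indexed by $j\in\Z_5$. Family $j$ contains four \emph{data wires} $p_{j,\sigma}$, $\sigma\in\Sigma$, with alphabet $\Sigma$. For each of the six triples $e=(j,\sigma,\sigma')$ with $0\leq\sigma<\sigma'\leq3$, it also contains three wires $\pi_e$, $s_e$, $q_e$. Their alphabets are, respectively, the permutations of $\Sigma^2$, the three-element subsets of $\Sigma^2$, and $\Sigma^2$ itself.

Next we define a finite set $V$ of \emph{nodes}. A node has two or three \emph{ports}, attached to different wires. A \emph{state} of the node assigns to each port an infinite sequence over the alphabet of its wire. For every $e=(j,\sigma,\sigma')$ there are three nodes called \emph{gates}, whose states are restricted as follows for all $i\in\N$.
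\begin{center}
\begin{tabular}{lll}
wires & state & restriction\\ \hline
$p_{j,\sigma},\ \pi_e,\ s_e$ & $(p,\pi,s)$ & $s(i)=\pi(i)(\Phi(p[i]))$\\
$p_{j,\sigma'},\ \pi_e,\ q_e$ & $(p,\pi,q)$ & $q(i)=\pi(i)(p[i])$\\
$s_e,\ q_e$ & $(s,q)$ & $q(i)\notin s(i)$
\end{tabular}
\end{center}
For every wire $w$ of family $j$, every $a\in\{1,2\}$ and every $\sigma\in\Sigma$, there is also a node $(w,a,\sigma)$ called a \emph{probe}. Its first port is attached to $w$, its second port is attached to $p_{j+a,\sigma}$, and its states are unrestricted. In total there are $110$ wires and $K\df|V|=90+880=970$ nodes.

Each node $v$ has a \emph{sort} $t(v)$. Every gate is a sort of its own, and the four probes with the same $w$ and $a$ form one sort. Let $\Omega_t$ be the space of states of sort $t$, and let $\Omega$ be the disjoint union of these spaces. We give $\Omega_t$ the following probability measure $\mu_t$. For the first two kinds of gates, $p$ and $\pi$ are independent and uniform. For the third kind, the pairs $(s(i),q(i))$ are independent and uniform among the allowed ones. For probes, the two sequences are independent and uniform.

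The nodes attached to a wire $w$ fall into three classes: the set $A_w$ of probes $(w,1,\sigma)$, the set $B_w$ of probes $(w,2,\sigma)$, and the set $O_w$ of all the others. If $w$ is in family $j$, then a member of $O_w$ is either a gate of family $j$ or a probe whose first wire is in family $j-1$ or $j-2$.

\begin{definition}
The \emph{blocks} of a wire $w$ are the sets $B_w\times A_w$ and $\{y\}\times A_w$ for $y\in O_w$. A graph on $V$ is \emph{flat} if every block of every wire consists only of edges or only of non-edges.
\end{definition}

We now define a Borel graph $\Gamma$ on $\Omega$. Let $(y,v)$ lie in a block of $w$, let $\omega\in\Omega_{t(y)}$ and let $\omega'=(z',p')\in\Omega_{t(v)}$. Let $z$ be the sequence of $\omega$ at the port by which $y$ is attached to $w$. Let $c$ be the second sequence of $\omega$ if $y\in B_w$, and the zero sequence if $y\in O_w$. We join $\omega$ and $\omega'$ if $z\neq z'$, the first position $m$ at which they differ is positive, and
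\begin{equation}\label{eq:read}
p'(m-1)-c(m-1)\in\{0,1\}.
\end{equation}
There are no other edges.

This rule depends only on the ordered pair of sorts $(t(y),t(v))$. Moreover, if $y$ is itself a probe with $a=1$, then the family of its first wire is one less than the family of $w$. So the two sorts are different, and no pair of sorts occurs in both orders. Hence $\Gamma$ is well defined, and every $\Omega_t$ is an independent set.

\begin{definition}
A \emph{frame} $u$ assigns to each wire $w$ a word $u_w$ over its alphabet. All these words have the same positive length, and in every family the words of the four data wires end in four different letters. We let $C_v(u)\subseteq\Omega_{t(v)}$ be the set of states in which the sequence at each port of $v$ begins with the word of the wire attached to that port.
\end{definition}

For a fixed frame $u$, the sets $C_v(u)$, $v\in V$, are pairwise disjoint.

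\begin{lemma}\label{lem:notflat}
Let $u$ be a frame. For $\prod_v\mu_{t(v)}$-almost every $(\omega_v)_{v\in V}\in\prod_vC_v(u)$, the graph that $\Gamma$ induces on the points $\omega_v$ is not flat.
\end{lemma}

\begin{proof}
Almost surely, the probes in a set $A_w$ have different first sequences. So there is a least position $m$ at which two ports attached to a common wire carry different letters. If the words of $u$ have length $k+1$, then $m>k$. At every position $i<m$ each wire has a well-defined letter, which we denote by $p_{j,\sigma}(i)$, $\pi_e(i)$ and so on.

Let $e=(j,\sigma,\sigma')$ and $i<m$. Since $\pi_e(i)$ is a permutation, the restrictions of the three gates give $p_{j,\sigma'}[i]\notin\Phi(p_{j,\sigma}[i])$. The two data wires differ at position $k$, so by induction they differ at position $m-1$. Thus
\begin{equation}\label{eq:bij}
\sigma\mapsto p_{j,\sigma}(m-1)\text{ is a bijection of }\Sigma\text{ for every }j.
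\end{equation}

Take a wire $w$ whose ports disagree at position $m$. Color every node attached to $w$ by the letter that its port on $w$ carries at this position. If a pair in a block of $w$ receives two different colors, then its adjacency is decided by~\eqref{eq:read} with this very $m$.

Suppose first that $A_w\cup B_w$ is monochromatic. Then some $y\in O_w$ has a different color. By~\eqref{eq:bij}, $y$ is adjacent to exactly two of the four members of $A_w$, and the graph is not flat.

Otherwise, use~\eqref{eq:bij} to label the members of $A_w$, and those of $B_w$, bijectively by the letters of their second sequences at position $m-1$. The pairs in $B_w\times A_w$ that satisfy~\eqref{eq:read} form a cycle through all eight nodes, and so do the pairs that violate it. Each of the two cycles contains a pair with different colors. The first such pair is an edge and the second is a non-edge, so again the graph is not flat.
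\end{proof}

\subsection{Measurable graphs contain flat configurations}

For $k\in\N$, we put random sequences on the wires, independently for the five families. In family $j$, take a uniform $\rn p_j\in\Sigma^{\N}$ and let
\[
\rn p_{j,\sigma}(i)\df\begin{cases}\rn p_j(i),&i<k;\\ \rn p_j(i)+\sigma,&i\geq k.\end{cases}
\]
For $e=(j,\sigma,\sigma')$, take the permutations $\rn\pi_e(i)$ uniform and independent of each other and of $\rn p_j$, and let
\[
\rn s_e(i)\df\rn\pi_e(i)(\Phi(\rn p_{j,\sigma}[i])),\qquad \rn q_e(i)\df\rn\pi_e(i)(\rn p_{j,\sigma'}[i]).
\]
Let $\rn\omega_v$ be the tuple of sequences on the wires of the node $v$. The first $k+1$ letters of the wires form a random frame $\rn u$.

The role of the gates is that no single node can detect the value of $k$. More precisely, we claim that $\rn\omega_v$ is a state with distribution $\mu_{t(v)}$. This is clear for the first two kinds of gates. For the third kind, note that $\rn p_{j,\sigma}$ and $\rn p_{j,\sigma'}$ differ exactly at the positions $i\geq k$, so that $\rn q_e(i)\notin\rn s_e(i)$. Permutations of $\Sigma^2$ act transitively on the pairs consisting of a three-element set and a point outside it. So, given $\rn p_j$, the pairs $(\rn s_e(i),\rn q_e(i))$ are independent and uniform among the allowed ones. In particular every wire carries a uniform sequence. The claim for probes follows, as their two wires lie in different families. We also have $\rn\omega_v\in C_v(\rn u)$.

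Finally, take uniform variables $\rn\theta_t\in[0,1]$, one for each \emph{sort}, independent of each other and of the wires. Put $\rn X_v\df(\rn\omega_v,\rn\theta_{t(v)})$.

\begin{lemma}\label{lem:flat}
Let $G\colon(\Omega\times[0,1])^2\to\{0,1\}$ be symmetric and universally measurable. Let $\rn F$ be the graph on $V$ in which distinct nodes $y,v$ are adjacent if $G(\rn X_y,\rn X_v)=1$. Then the probability that $\rn F$ is flat tends to $1$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Fix a block of a wire $w$ of family $j$, and let $(y,v)$ be a pair in it. The state $\rn\omega_y$ depends only on the families $j-2$, $j-1$, $j$ and $j+2$. The first sequence of $\rn\omega_v$ is a copy of one of the sequences of $\rn\omega_y$. Its second sequence comes from family $j+1$, so it is uniform and independent of $\rn\omega_y$. Consequently, the distribution $\beta$ of $(\rn X_y,\rn X_v)$ depends neither on $k$ nor on the choice of the pair in the block.

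Let $\epsilon>0$. Since $G$ is $\beta$-measurable, there are $k_0$ and a Borel function $G_0$ such that $\beta(G\neq G_0)<\epsilon$ and $G_0$ depends only on the two real coordinates and on the first $k_0$ letters of each sequence. For $k\geq k_0$, these data are the same for all pairs in the block. A block has at most $16$ pairs, so $G$ is constant on it with probability at least $1-16\epsilon$. There are finitely many blocks, and the lemma follows.
\end{proof}

\subsection{Forbidding a single graph}

\begin{definition}
Call a graph $H$ \emph{rigid} if it contains every graph on $K$ vertices as an induced subgraph, and if every $Z\subseteq V(H)$ that induces a $K$-colorable subgraph satisfies two conditions:
\begin{enumerate}[label=(R\arabic*)]
\item $H-Z$ is non-empty and connected;
\item the inclusion is the only map $V(H)\setminus Z\to V(H)$ that preserves adjacency and non-adjacency.
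\end{enumerate}
The maps in (R2) need not be injective; a vertex is regarded as non-adjacent to itself.
\end{definition}

\begin{lemma}\label{lem:rigid}
Almost every graph is rigid.
\end{lemma}

The proof is a routine computation, and we give it in Appendix~\ref{sec:rigid}.

Fix a rigid graph $H$. For every flat graph $F$ on $V$, fix an induced embedding $\iota_F$ of $F$ into $H$. We enlarge $\Omega$ to a space $\Omega'$ by adding countably many \emph{atoms} $(F,u,h)$, where $F$ is flat, $u$ is a frame and $h\in V(H)\setminus\iota_F(V)$. We extend $\Gamma$ to a Borel graph $\Gamma'$ on $\Omega'$ by adding the following edges and no others:
\begin{itemize}
\item $(F,u,h)$ is joined to $(F,u,h')$ whenever $hh'$ is an edge of $H$;
\item $(F,u,h)$ is joined to all of $C_v(u)$ whenever $h\,\iota_F(v)$ is an edge of $H$.
\end{itemize}
Thus the atoms with label $(F,u)$ complete any copy of $F$ in $\prod_vC_v(u)$ to a copy of $H$.

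Let $\mu$ be a probability measure on $\Omega'$ that gives positive mass to every atom and is a positive multiple of $\mu_t$ on every $\Omega_t$. Take a Borel map $\psi\colon[0,1]\to\Omega'$ that sends $\lambda$ to $\mu$, and let
\[
\cN\df\{(x,y,z)\in\cE_2\mid\psi(x)\text{ and }\psi(y)\text{ are adjacent in }\Gamma'\}.
\]

\begin{lemma}\label{lem:weak}
$\cN$ is a weak $T_H$-on.
\end{lemma}

\begin{proof}
We have to show that the maps $f\colon V(H)\to\Omega'$ that preserve adjacency and non-adjacency form a null set. Let $f$ be such a map, and let $Z\df f^{-1}(\Omega)$. There are at most $K$ sorts and each is an independent set, so $Z$ induces a $K$-colorable graph. Atoms with different labels are non-adjacent. By (R1), all of $H-Z$ is therefore mapped to atoms with a single label $(F,u)$. By (R2), $f(h)=(F,u,h)$ for all $h\notin Z$. In particular, $\iota_F(V)\subseteq Z$.

Let $z\in Z$. By (R1) for $Z\setminus\{z\}$, the vertex $z$ has a neighbor outside $Z$. Hence $f(z)\in C_v(u)$ for some $v$, and then $z$ and $\iota_F(v)$ have the same neighbors outside $Z$. So the map that sends $z$ to $\iota_F(v)$ and fixes the vertices outside $Z$ preserves adjacency and non-adjacency. By (R2) for $Z\setminus\{z\}$, we get $z=\iota_F(v)$.

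We conclude that $f(\iota_F(v))\in C_v(u)$ for every $v\in V$. These points induce the flat graph $F$ in $\Gamma$. By Lemma~\ref{lem:notflat}, this happens only for a null set of maps $f$ for each of the countably many labels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:rigid} and~\ref{lem:weak}, it is enough to derive a contradiction from the assumption that $\cN'$ is a universally measurable strong $T_H$-on equivalent to $\cN$.

Apply Theorem~\ref{thm:unique} to $W_{\cN}$ and $W_{\cN'}$, and let $\kappa$ be the distribution of $(\psi(f(\rn x)),f'(\rn x))$ for a uniform $\rn x$. Its marginals are $\mu$ and $\lambda$. Since $W_{\cN}$ takes only the values $0$ and $1$, we have
\begin{equation}\label{eq:couple}
(x,x',\zeta)\in\cN'\iff\omega\text{ and }\omega'\text{ are adjacent in }\Gamma'
\end{equation}
for $\kappa\times\kappa\times\lambda$-almost every $((\omega,x),(\omega',x'),\zeta)$. Fix $\zeta$ for which~\eqref{eq:couple} holds $\kappa\times\kappa$-almost everywhere, and take $g$ from Lemma~\ref{lem:transfer}. For $X,X'\in\Omega'\times[0,1]$, let $G(X,X')\df1$ if
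\[
g(X)\neq g(X')\quad\text{and}\quad(g(X),g(X'),\zeta)\in\cN',
\]
and let $G(X,X')\df0$ otherwise. The function $G$ is universally measurable, and it is symmetric because $\cN'$ is strong. It agrees with adjacency in $\Gamma'$ almost everywhere with respect to $(\mu\times\lambda)^2$.

By Lemma~\ref{lem:flat}, we can fix $k$ such that $\rn F$ is flat with positive probability. For every atom $a$, let $\rn X_a\df(a,\rn\theta_a)$, where the $\rn\theta_a$ are new independent uniform variables. For a node $v$ and distinct atoms $a,b$, the distributions of $(\rn X_a,\rn X_b)$ and $(\rn X_a,\rn X_v)$ are absolutely continuous with respect to $(\mu\times\lambda)^2$. So almost surely $G$ agrees with $\Gamma'$ on all of these countably many pairs. Fix an outcome in which this holds and in which the graph $F=\rn F$ is flat, and let $u$ be its frame.

For $h\in V(H)$, define
\[
Y_h\df\begin{cases}X_v,&\text{if }h=\iota_F(v);\\ X_{(F,u,h)},&\text{if }h\notin\iota_F(V).\end{cases}
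\]
Then $G(Y_h,Y_{h'})=1$ exactly when $hh'$ is an edge of $H$. For two vertices in $\iota_F(V)$ this is the definition of $F$. For the other pairs it follows from the definition of $\Gamma'$, because $\omega_v\in C_v(u)$ and the sets $C_v(u)$ are disjoint.

The numbers $g(Y_h)$ are pairwise distinct. Otherwise two vertices of $H$ would have the same neighborhood, and mapping one to the other would violate (R2) for $Z=\emptyset$. Define $x\in\cE_{V(H)}$ by $x_h\df g(Y_h)$ and $x_A\df\zeta$ for $|A|\geq2$. Then $x\notin\cD_{V(H)}$ and $\cN'[x]=H$. This contradicts the assumption that $\cN'$ is strong.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:choice}, $2\Rightarrow3\Rightarrow4$]
The first implication is trivial. For the second, work in $\mathsf{ZF}+\mathsf{DC}$ and suppose that all sets of reals are Lebesgue measurable. By the isomorphism theorem for measures, every subset of a standard Borel space is then universally measurable. Let $H$ and $\cN$ be as above. Statement~3 gives a strong $T_H$-on $\cN'$ that agrees with $\cN$ almost everywhere. Now~\eqref{eq:couple} holds with $\kappa$ the distribution of $(\psi(\rn x),\rn x)$, so Theorem~\ref{thm:unique} is not needed. The rest of this section uses only basic measure theory on standard Borel spaces, which is available in $\mathsf{ZF}+\mathsf{DC}$, and we reach the same contradiction.
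\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

Borel removal holds for $T_{C_4}$ and fails for $T_H$ when $H$ is typical, but we have no characterization of the graphs for which it holds. Our counterexamples are very large, since a rigid graph contains every graph on $970$ vertices. How small can $H$ be? We do not know the answer even for the claw $K_{1,3}$.

Theorem~\ref{thm:choice} shows that the Induced Euclidean Removal Lemma needs some choice beyond $\mathsf{DC}$, but it does not determine the exact amount. Does the lemma imply, over $\mathsf{ZF}+\mathsf{DC}$, that there is a non-principal ultrafilter on $\N$? Does its restriction to graphs imply the general case?

\appendix

\section{Rigidity of random graphs}\label{sec:rigid}

Arguments of the following kind are familiar from graph reconstruction; see~\cite{Bol}.

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
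Let $\rn H$ be a uniformly random graph on $[n]$. By standard estimates, the following hold with probability $1-o(1)$.
\begin{itemize}
\item Every graph on $K$ vertices is an induced subgraph of $\rn H$.
\item Every independent set has size at most $3\log_2n$.
\item Any two distinct vertices have at least $n/5$ common neighbors, and at least $n/5$ other vertices are adjacent to exactly one of them.
\end{itemize}
Then every $K$-colorable set $Z$ has size at most $d\df\lceil3K\log_2n\rceil$. For large $n$, the last item gives (R1), and it also shows that every map as in (R2) is injective.

It remains to rule out non-identity injections $\varphi\colon U\rightarrowtail[n]$ that preserve adjacency and non-adjacency, where $|U|\geq n-d$. There are at most $(n+1)^d$ choices of $U$, and for each of them at most $n^{2t}$ injections that move exactly $t$ vertices. Fix such an injection, with $t\geq1$.

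At least $t(|U|-1)/2$ pairs $e\subseteq U$ contain a moved vertex, and at most $t/2$ of them satisfy $\varphi(e)=e$. For the remaining pairs $e$, each two-element set $\{e,\varphi(e)\}$ meets at most two of the others. So we can select at least $t(|U|-2)/6$ of these sets that are pairwise disjoint. The events that $e$ and $\varphi(e)$ are both edges or both non-edges are then independent, each with probability $1/2$. Hence, for large $n$, the map $\varphi$ preserves adjacency and non-adjacency with probability at most $2^{-tn/7}$. The total probability is at most
\[
(n+1)^d\sum_{t\geq1}\bigl(n^22^{-n/7}\bigr)^t=o(1).\qedhere
\]
\end{proof}

\end{document}
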